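\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\title{A multicolor Dirac theorem and\\ monochromatic paths in non-complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if an $r$-edge-colored graph has minimum degree greater than $(r-\frac12)(n-2)$ and a monochromatic component with at least $n$ vertices, then it contains a monochromatic $n$-vertex path $P_n$. This is sharp for all $r\ge1$ and $n\ge4$. We show that the Gerencs\'er--Gy\'arf\'as theorem remains true when the complete graph is replaced by any graph of the same chromatic number. For $r\ge3$ and even $n\ge 2r+2$, we find the mean $r$-color Ramsey number of $P_n$ exactly and the local one to within $1$. These results follow from a strengthening of the Erd\H os--Gallai theorem. We also prove, for every $n$, the conjecture of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi that each $2$-edge-coloring of $K_{n,n,n}$ contains a monochromatic $P_{2n+1}$.
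\end{abstract}

\section{Introduction}

The notation $G\mapsto(H_1,\ldots,H_r)$ means that whenever the edges of $G$ are colored with $1,\ldots,r$, some color $i$ contains a copy of $H_i$. The least $N$ with $K_N\mapsto(H_1,\ldots,H_r)$ is the {\em Ramsey number} $R(H_1,\ldots,H_r)$, written $R_r(H)$ if every $H_i$ equals $H$. For two paths the answer has been known since 1967.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as~\cite{GG}]\label{gg}
If $n\ge m\ge2$, then $R(P_n,P_m)=n+\lfloor m/2\rfloor-1$.
\end{theorem}

Much of the later work, on more colors and on other host graphs, follows \L uczak~\cite{L}: one finds a large monochromatic connected matching in the cluster graph of a regular partition and turns it into a long path. In this way Knierim and Su, improving on~\cite{S,DJR}, obtained the following bound.

\begin{theorem}[\cite{KS}]\label{ks}
For fixed $r\ge4$, $R_r(P_n)\le(r-\frac12+o(1))n$.
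\end{theorem}

The same method shows that many edges of the host can be spared; see~\cite{Sch,BLSSW,W} for hosts of large minimum degree. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi proposed the following strengthening of Theorem~\ref{gg} and proved it asymptotically.

\begin{conj}[\cite{GRSS}]\label{grss}
$K_{n,n,n}\mapsto(P_{2n+1},P_{2n+1})$ for every $n\ge1$.
\end{conj}

Balogh, Kostochka, Lavrov and Liu~\cite{BKLL1} proved exact and stability theorems for connected matchings in $2$-edge-colored multipartite graphs, and used them in~\cite{BKLL2} to confirm Conjecture~\ref{grss} for large $n$.

Arguments of this kind need $n$ to be very large and the host to have $O(n)$ vertices. So they do not reach the next question, in which the order of the host is unrestricted.

\begin{question}[Bialostocki and Gy\'arf\'as~\cite{BG}]\label{bg}
Let $F$ be a forest. Does $\chi(G)\ge R_r(F)$ imply that every $r$-edge-coloring of $G$ contains a monochromatic $F$?
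\end{question}

The answer is positive for matchings~\cite{BG}. For two colors, Garrison~\cite{Gar} showed that it is positive for paths with at most $7$ vertices.

Here we work with paths directly, without regularity. We prove a sharp minimum degree theorem for any number of colors and hosts of any order. We answer Question~\ref{bg} for two colors and all paths. We remove the error term from Theorem~\ref{ks}, and show that $r-\frac12$ is the true constant for local and mean colorings. Finally, we prove Conjecture~\ref{grss} for all $n$.

\section{Notation and results}

Graphs are finite and simple unless we say otherwise. We write $d_G(v)$ or $d(v)$ for the degree of $v$, $\delta(G)$ for the minimum degree, and $N(X)$ for the set of vertices with a neighbor in $X$. A graph is {\em $P_n$-free} if it has no path on $n$ vertices.

\begin{defn}
An edge-coloring of $G$, with any number of colors, is a {\em local $r$-coloring} if each vertex meets at most $r$ colors. It is a {\em mean $r$-coloring} if the average number of colors met by a vertex is at most $r$. The corresponding Ramsey numbers are denoted by $R_r^{\rm loc}(H)$ and $R_r^{\rm mean}(H)$.
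\end{defn}

Each $r$-edge-coloring is a local $r$-coloring, and each local $r$-coloring is a mean $r$-coloring.

A monochromatic $P_n$ needs a monochromatic component with at least $n$ vertices. We ask which minimum degree makes this condition sufficient. For one color, Dirac~\cite{D} showed that $\delta(G)>\frac12(n-2)$ does. For $r$ colors and $n\ge4$, one has to require
\begin{equation}\label{deg}
\delta(G)>\left(r-\tfrac12\right)(n-2).
\end{equation}
To see this, let $h=\lfloor n/2\rfloor-1$, take the Cartesian product of $K_{h,n}$ with $r-1$ copies of $K_{n-1}$, and color each edge by the coordinate in which its ends differ. The minimum degree is $\lfloor(r-\frac12)(n-2)\rfloor$. The first color has components with $n+h$ vertices, but no color contains $P_n$.

Our main theorem says that~\eqref{deg} is enough.

\begin{theorem}\label{dirac}
Let $r\ge1$ and $n\ge3$ be integers, and let $G$ satisfy~\eqref{deg}. If a mean $r$-coloring of $G$ has no monochromatic $P_n$, then every monochromatic component has at most $n-1$ vertices, and every vertex meets exactly $r$ colors.
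\end{theorem}

Since a $2$-edge-colored complete graph is connected in some color, the case $r=2$ contains the upper bound in Theorem~\ref{gg} for $n=m\ge4$. An off-diagonal form of the argument gives the following answer to Question~\ref{bg}.

\begin{theorem}\label{chrom}
Let $n\ge m\ge3$. If $\chi(G)\ge n+\lfloor m/2\rfloor-1$, then $G\mapsto(P_n,P_m)$. The same holds with the list chromatic number in place of $\chi$.
\end{theorem}

\begin{cor}\label{clique}
If $n\ge m\ge3$ and $s\ge2$, then $R(P_n,P_m,K_s)=(s-1)(n+\lfloor m/2\rfloor-2)+1$.
\end{cor}

Local colorings were introduced by Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST}, who found $R_2^{\rm loc}(P_n)$, and mean colorings by Caro and Tuza~\cite{CT}. Bollob\'as, Kostochka and Schelp~\cite{BKS} studied both numbers for a fixed tree and many colors. We treat long paths for every $r\ge 3$.

\begin{theorem}\label{local}
Let $r\ge3$ and $n\ge2r+2$. Then
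\[
(2r-1)\left(\lfloor n/2\rfloor-1\right)+1\le R_r^{\rm loc}(P_n)\le R_r^{\rm mean}(P_n)\le\left\lfloor\left(r-\tfrac12\right)(n-2)\right\rfloor+2 .
\]
If $n$ is even, then the last inequality is an equality.
\end{theorem}

The outer bounds differ by $1$ for even $n$ and by $r$ for odd $n$. In particular, $R_r(P_n)\le(r-\frac12)(n-2)+2$ for all $n\ge2r+2$.

The three theorems above rest on a statement about uncolored graphs. By the Erd\H os--Gallai theorem~\cite{EG}, the average of $2d(v)/(n-2)$ in a $P_n$-free graph is at most $2$. We show that every term may be rounded up.

\begin{theorem}\label{round}
Let $n\ge3$ and let $G$ be $P_n$-free. Then
\[
\sum_{v\in V(G)}\max\left\{1,\left\lceil\frac{2d(v)}{n-2}\right\rceil\right\}\le2|V(G)| .
\]
If equality holds, then every component of $G$ has at most $n-1$ vertices and every term of the sum equals $2$.
\end{theorem}

Theorem~\ref{round} also contains the Loebl--Koml\'os--S\'os conjecture for paths, proved by Bazgan, Li and Wo\'zniak~\cite{BLW}: if at least half of the vertices have degree at least $n-1$, then there is a $P_n$. Related bounds on the number of vertices of large degree appear in~\cite{LN,LMN}.

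Our last result has an independent proof.

\begin{theorem}\label{tri}
Conjecture~\ref{grss} holds for every $n\ge1$.
\end{theorem}

Section~\ref{s-tools} lists the known results that we use. We prove Theorem~\ref{round} in Section~\ref{s-round}, derive Theorems~\ref{dirac},~\ref{chrom} and~\ref{local} in Section~\ref{s-apps}, and prove Theorem~\ref{tri} in Section~\ref{s-tri}.

\begin{remk}
Knierim and Su~\cite{KS} already used, for connected matchings in almost complete graphs, that a vertex of small degree in one color must have large degree in another. Our proof of Theorem~\ref{round} uses a variant of the rotations of P\'osa~\cite{P}. Building a blue path from a longest red path, as in Section~\ref{s-tri}, goes back to~\cite{GG}. Our results do not determine $R_r(P_n)$, and they do not settle Question~\ref{bg} for other forests or for more colors.
\end{remk}

\section{Tools from graph theory}\label{s-tools}

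Besides Hall's theorem, we need three classical results.

\begin{theorem}[Dirac~\cite{D}; Ore~\cite{O}]\label{do}
Let $F$ be a graph with $N$ vertices.
\begin{enumerate}
\item[(a)] If $F$ is connected, then it has a path on $\min\{N,2\delta(F)+1\}$ vertices.
\item[(b)] If $N\ge3$ and $2\delta(F)\ge N$, then $F$ has a Hamiltonian cycle.
\item[(c)] If $N\ge3$ and $2\delta(F)\ge N+1$, then any two vertices of $F$ are the ends of a Hamiltonian path.
\end{enumerate}
\end{theorem}

\begin{theorem}[Galvin~\cite{Gal}]\label{galvin}
The line graph of a bipartite multigraph with maximum degree at most $t$ is $t$-choosable.
\end{theorem}

\begin{theorem}[F\"uredi~\cite{F}]\label{furedi}
An intersecting $r$-uniform hypergraph has fractional matching number at most $r-1+\frac1r$. In particular, if $N$ sets of size $r$, not necessarily distinct, pairwise intersect, and no point lies in more than $t$ of them, then $N\le(r-1+\frac1r)t$.
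\end{theorem}

\section{Degrees in graphs without long paths (Theorem~\ref{round})}\label{s-round}

\subsection{Proof setup}

Let $h=\lfloor n/2\rfloor-1$, so that $2h+2\le n\le 2h+3$. The {\em weight} of a vertex $v$ in a graph $G$ is
\[
w_G(v)=\max\left\{1,\left\lceil\frac{2d_G(v)}{n-2}\right\rceil\right\}-2,
\]
and $w(G)$ is the sum of all weights. Call $v$ {\em light} if $d_G(v)\le h$ and {\em heavy} if $d_G(v)\ge n-1$. Light vertices have weight $-1$, heavy vertices have positive weight, and the others have weight $0$. By Theorem~\ref{do}(a),
\begin{equation}\label{nolight}
\parbox{13.5cm}{\em in a $P_n$-free graph without light vertices, every component has at most $n-1$ vertices, and so every weight is $0$.}
\end{equation}
Hence it suffices to show that a $P_n$-free graph with a light vertex has negative weight. This is clear for $n=3$, where no vertex can be heavy. So let $n\ge4$, and thus $h\ge1$.

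Let $G$ be a counterexample with $|V(G)|+|E(G)|$ as small as possible. Then $w(G)\ge0$, while each smaller $P_n$-free graph has weight at most $0$, with equality only if it has no light vertices. In particular, $G$ is connected.

Let $L$ be the set of light vertices of $G$, and let $B=V(G)-L$. Deleting an edge inside $L$ would change no weight, so $L$ is independent. Since $L\neq\emptyset$ and $w(G)\ge0$, some vertex is heavy, so $|V(G)|\ge n$. As $G$ is connected and $P_n$-free,
\begin{equation}\label{circ}
\mbox{\em every cycle in $G$ has at most $n-2$ vertices.}
\end{equation}

\begin{claim}\label{crown}
If $R\subseteq L$ and $1\le|R|\le h$, then $|N(R)|>|R|$.
\end{claim}

\begin{proof}
Let $R$ be a minimal set violating the claim. Deleting $R$ lowers each degree in $N(R)$ by at most $h\le(n-2)/2$, and so lowers each weight in $N(R)$ by at most $1$. Therefore
\[
0\le w(G)\le w(G-R)+|N(R)|-|R|\le0 ,
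\]
and equality holds throughout. Thus $|N(R)|=|R|$, the graph $G-R$ has no light vertices, and by~\eqref{nolight} every vertex of $N(R)$ is heavy in $G$. By the minimality of $R$ and Hall's theorem, there is a perfect matching between $R$ and $N(R)$.

Each component of $G-R$ has minimum degree at least $h+1$ and at most $n-1$ vertices. So it has at least $h+2$ vertices and is Hamiltonian. Hence no vertex of $R$ has neighbors in two components, since this would give a path on at least $2h+5>n$ vertices.

Let $D$ be a component of $G-R$ meeting $N(R)$, and let $j=n-|V(D)|$. By~\eqref{circ}, $j\ge2$. Each vertex of $N(R)$ in $D$ is heavy, so it has at least $j$ neighbors in $R$. In particular, $j\le h$. Choose $x_1\in N(R)\cap V(D)$, and let $v_1$ be its partner in the matching. For $i=2,\ldots,j$, choose a neighbor $v_i$ of $x_{i-1}$ in $R-\{v_1,\ldots,v_{i-1}\}$, and let $x_i$ be the partner of $v_i$. The vertices $x_1,\ldots,x_j$ are distinct and lie in $D$.

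The graph $D-\{x_2,\ldots,x_{j-1}\}$ has $n-2j+2\ge4$ vertices and minimum degree at least $h-j+3\ge(n-2j+3)/2$. By Theorem~\ref{do}(c), it has a Hamiltonian path from $x_j$ to $x_1$. Together with $x_1v_2x_2\cdots v_jx_j$, this forms a cycle on $|V(D)|+j-1=n-1$ vertices, contradicting~\eqref{circ}.
\end{proof}

In particular, each light vertex has at least two neighbors. We also get that
\begin{equation}\label{match}
\parbox{13.5cm}{\em if $X\subseteq B$ and $|X|\le h$, then some matching covers all light vertices whose neighborhoods lie in $X$.}
\end{equation}
Indeed, a set $R$ of such vertices with $|N(R)|<|R|$ would have a subset of size $|N(R)|$ violating Claim~\ref{crown}.

\subsection{Optimal paths}

Let $q$ be the largest number of vertices in a path with both ends in $B$, and call such paths on $q$ vertices {\em optimal}. Throughout this subsection we assume that
\begin{equation}\label{noclose}
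\mbox{\em no cycle in $G$ has more than $q$ vertices.}
\end{equation}

Let $P=x_1\cdots x_q$ be optimal. Deleting the edges of $P$ with both ends in $B$ splits $P$ into subpaths, which we call {\em runs}. Each run alternates between $B$ and $L$, and begins and ends in $B$. The {\em first run} is the one containing $x_1$, and the {\em last run} is the one containing $x_q$.

Let $T(P)$ be the set of neighbors of $x_1$ outside $P$. By the choice of $q$, every $v\in T(P)$ is light and has all its neighbors on $P$. By~\eqref{noclose},
\begin{equation}\label{both}
\mbox{\em no vertex outside an optimal path is adjacent to both its ends.}
\end{equation}
Since $\delta(G)\ge2$, these observations give $q\ge3$.

Suppose that $v\in T(P)$ is adjacent to $x_j$, where $j>1$. The path $x_{j-1}\cdots x_1vx_j\cdots x_q$ has $q+1$ vertices, so $x_{j-1}$ is light. We use $v$ in two operations.
\begin{itemize}
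\item If $x_j$ is in the first run, then a {\em rotation} replaces $P$ by the optimal path
\[
x_{j-2}\cdots x_1\,v\,x_j\cdots x_q .
\]
This keeps the length of the first run, its last vertex and its set of vertices in $B$. It does not change the other runs.
\item Suppose that $x_j$ is not in the first run and $x_1x_{j-1}\in E(G)$. The path $x_2\cdots x_{j-1}x_1vx_j\cdots x_q$ has $q+1$ vertices, so $x_2$ is light. A {\em transfer} replaces $P$ by the optimal path
\[
x_3\cdots x_{j-1}\,x_1\,v\,x_j\cdots x_q .
\]
This removes $x_1$ and $x_2$ from the first run and lengthens the run containing $x_{j-1}$. It does not change the other runs.
\end{itemize}

Call $P$ {\em settled} if some matching joins all but at most one of the vertices of $T(P)$ to vertices of $P$ outside the first run.

\begin{claim}\label{settle}
Every optimal path can be made settled by rotations.
\end{claim}

\begin{proof}
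We may assume that $T(P)\ne\emptyset$, so $q\le n-2$. Let
\[
X=\{x_1\}\cup\{x_j:\ 1<j<q,\ x_{j-1}\in L\}.
\]
This set contains the neighborhood of every vertex of $T(P)$, and rotations do not change it. It avoids $x_q$ and has no two consecutive vertices of $P$, so $|X|\le\lfloor q/2\rfloor\le h$. Fix a matching $M$ given by~\eqref{match}.

As long as $M$ joins some $v\in T(P)$ to a vertex $x_j\ne x_1$ of the first run, perform the corresponding rotation. It replaces the edge $x_{j-1}x_j\notin M$ by $vx_j\in M$ and keeps all later edges. So the sum of $2^i$ over those $i$ with $x_{i-1}x_i\in M$ increases, and the process stops. At that point $M$ joins each vertex of $T(P)$ either to $x_1$ or to a vertex outside the first run.
\end{proof}

Let $\tau(P)=\min\{1,|T(P)|\}$. Let $J(P)$ be the set of $i\in\{2,\ldots,q\}$ such that either $x_1x_i\in E(G)$, or $x_i$ is light and $x_{i+1}$ has a neighbor in $T(P)$.

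\begin{claim}\label{count}
If $P$ is settled and admits no transfer, then $|J(P)|\ge d(x_1)-\tau(P)$.
\end{claim}

\begin{proof}
The neighbors of $x_1$ on $P$ give $d(x_1)-|T(P)|$ elements of $J(P)$. At least $|T(P)|-\tau(P)$ vertices $x_j$ outside the first run have a neighbor in $T(P)$. For each of them $j-1\in J(P)$, and $x_{j-1}$ is not adjacent to $x_1$, because there is no transfer.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{round}}

\begin{claim}\label{cycle}
$G$ has a cycle with at least $q$ vertices.
\end{claim}

\begin{proof}
We may assume~\eqref{noclose}. Choose an optimal path $P$ whose first run is as short as possible and, subject to this, whose last run is as short as possible. Let $P'$ denote the reverse of $P$.

Apply Claim~\ref{settle} first to $P$ and then to $P'$. No run changes its length. A rotation of $P'$ keeps the first vertex of $P$, and keeps the set of vertices of $B\cap V(P)$ outside the first run of $P$. It also keeps $T(P)$: by~\eqref{both}, applied before and after the rotation, neither the vertex it adds nor the vertex it drops is adjacent to the first vertex of $P$. So we may assume that both $P=x_1\cdots x_q$ and $P'$ are settled.

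By its choice, $P$ admits no transfer. Suppose that $P'$ admits one. Then $P$ has at least two runs, and the transfer lengthens a run, other than the last, that contains a light neighbor $x_i$ of $x_q$. If this is not the first run, then the transfer keeps the first run and shortens the last. If it is the first run, then $x_{i+1}\cdots x_qx_ix_{i-1}\cdots x_1$ is an optimal path with a shorter first run. Both contradict the choice of $P$.

Thus Claim~\ref{count} applies to $P$ and to $P'$. Let $J'$ be the set of $i\in\{2,\ldots,q\}$ such that either $x_qx_{i-1}\in E(G)$, or $x_{i-1}$ is light and $x_{i-2}$ has a neighbor in $T(P')$. Then $|J'|=|J(P')|$. If $J(P)\cap J'=\emptyset$, then
\[
q+\tau(P)+\tau(P')\ge d(x_1)+d(x_q)+1\ge2h+3\ge n .
\]
But $T(P)$ and $T(P')$ are disjoint by~\eqref{both}, so $P$ extends to a path on $q+\tau(P)+\tau(P')$ vertices, a contradiction.

Hence there is $i\in J(P)\cap J'$. Since $L$ is independent, at least one of $x_1x_i$ and $x_qx_{i-1}$ is an edge. Consider the cyclic sequence
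\[
x_1,\ldots,x_{i-1},x_q,x_{q-1},\ldots,x_i .
\]
If $x_1x_i\notin E(G)$, replace $x_i$ by a neighbor of $x_{i+1}$ in $T(P)$. If $x_qx_{i-1}\notin E(G)$, replace $x_{i-1}$ by a neighbor of $x_{i-2}$ in $T(P')$. In each case we obtain a cycle on $q$ vertices.
\end{proof}

Let $Z$ be a longest cycle in $G$, let $c=|V(Z)|\ge q$, and let $\ell$ be the number of light vertices on $Z$.

\begin{claim}\label{cover}
$B\subseteq V(Z)$.
\end{claim}

\begin{proof}
No path in $G-V(Z)$ with at least two vertices starts in $B$ and ends at a vertex with a neighbor on $Z$. Otherwise we could continue it around $Z$, drop the last vertex if it is light, and get a path with both ends in $B$ and more than $c$ vertices.

Suppose that $b\in B-V(Z)$. Since $G$ is connected, the previous paragraph shows that $b$ has a neighbor on $Z$. It also shows that a neighbor $v$ of $b$ outside $Z$ must be light. Such a $v$ has another neighbor $b'\in B$, and then $bv$ (if $b'\in V(Z)$) or $b'vb$ (if not) is a forbidden path.

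So all neighbors of $b$ lie on $Z$. No two of them are consecutive, since $Z$ is longest. Thus $c\ge2h+2\ge n-1$, contradicting~\eqref{circ}.
\end{proof}

\begin{claim}\label{few}
At most $\ell$ vertices are heavy.
\end{claim}

\begin{proof}
If no edge of $Z$ has both ends in $B$, then $|B|=\ell$ and we are done. Otherwise, deleting one such edge leaves a path with both ends in $B$. So $c=q$, and~\eqref{noclose} holds.

Deleting all such edges splits $Z$ into runs, each with exactly one more vertex in $B$ than in $L$. If more than $\ell$ vertices are heavy, then in some run all vertices of $B$ are heavy. Opening $Z$ just before this run gives an optimal path in which all vertices of $B$ in the first run are heavy.

Among all optimal paths with this property, choose $P=x_1\cdots x_q$ with the shortest first run. Rotations and transfers preserve the property. So we may assume that $P$ is settled, and $P$ admits no transfer. By Claim~\ref{count},
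\[
c-1=q-1\ge|J(P)|\ge d(x_1)-1\ge n-2,
\]
contradicting~\eqref{circ}.
\end{proof}

Let $s=|V(G)|-c$. By Claim~\ref{cover}, $|L|=\ell+s$. By~\eqref{circ}, $\ell\le c/2\le(n-2)/2$, and every degree is less than $n-2+s$. So each heavy vertex has weight less than $1+2s/(n-2)$. There is at least one heavy vertex, and Claim~\ref{few} gives
\[
w(G)<\ell\left(1+\frac{2s}{n-2}\right)-(\ell+s)\le0 .
\]
This contradiction proves Theorem~\ref{round}.\qed

\section{Paths in edge-colored graphs (Theorems~\ref{dirac},~\ref{chrom} and~\ref{local})}\label{s-apps}

\subsection{Large minimum degree: proof of Theorem~\ref{dirac}}

Let $G_i$ be the graph formed by the edges of color $i$ and their ends, and let $N=|V(G)|$. For a mean $r$-coloring, $\sum_i|V(G_i)|\le rN$. By~\eqref{deg}, every vertex $v$ satisfies
\begin{equation}\label{vertex}
\sum_{i:\,v\in V(G_i)}\left\lceil\frac{2d_{G_i}(v)}{n-2}\right\rceil\ge\left\lceil\frac{2d_G(v)}{n-2}\right\rceil\ge2r .
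\end{equation}
Summing over $v$ and applying Theorem~\ref{round} to each $G_i$, we get
\[
2rN\le\sum_i\sum_{v\in V(G_i)}\left\lceil\frac{2d_{G_i}(v)}{n-2}\right\rceil\le2\sum_i|V(G_i)|\le2rN .
\]
So every $G_i$ attains equality in Theorem~\ref{round}. Hence its components have at most $n-1$ vertices, and each term on the left of~\eqref{vertex} equals $2$. It follows that every vertex meets at least $r$ colors, and therefore exactly $r$.\qed

\subsection{Large chromatic number: proof of Theorem~\ref{chrom}}

Let $t=n+\lfloor m/2\rfloor-2\ge n-1$. We show that a graph with a red-blue edge-coloring that has no red $P_n$ and no blue $P_m$ is $t$-choosable. Let $G$ be a counterexample with the fewest vertices. Then $\delta(G)\ge t$.

Give each vertex a red weight and a blue weight as in Section~\ref{s-round}, using the spanning red graph with parameter $n$ and the spanning blue graph with parameter $m$. A vertex of blue weight $-1$ has red degree at least $t-\lfloor m/2\rfloor+1=n-1$. A vertex of red weight $-1$ has blue degree at least
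\[
t-\lfloor n/2\rfloor+1=\lceil n/2\rceil+\lfloor m/2\rfloor-1\ge m-1 .
\]
So the two weights of each vertex have a nonnegative sum. Thus both colors attain equality in Theorem~\ref{round}, and all monochromatic components have at most $n-1$ vertices.

Form a bipartite multigraph $F$ whose vertices are the red components and the blue components. Each $v\in V(G)$ gives an edge of $F$ joining the two components that contain $v$. Then $F$ has maximum degree at most $n-1\le t$, and $G$ is a subgraph of the line graph of $F$. By Theorem~\ref{galvin}, $G$ is $t$-choosable, a contradiction.\qed

\begin{proof}[Proof of Corollary~\ref{clique}]
Let $t$ be as above. If a $3$-edge-coloring of $K_{(s-1)t+1}$ has no red $P_n$ and no blue $P_m$, then its red and blue edges form a $t$-colorable graph. This graph has an independent set of size $s$, which spans a $K_s$ in the third color. For the lower bound, take $s-1$ copies of a red-blue $K_t$ with no red $P_n$ and no blue $P_m$, given by Theorem~\ref{gg}, and use the third color between the copies.
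\end{proof}

\subsection{Local and mean colorings: proof of Theorem~\ref{local}}

Let $N=\lfloor(r-\frac12)(n-2)\rfloor+2$, and suppose that a mean $r$-coloring of $K_N$ has no monochromatic $P_n$. By Theorem~\ref{dirac}, every vertex lies in exactly $r$ nontrivial monochromatic components, and each of these has at most $n-1$ vertices. Any two vertices share such a component. So Theorem~\ref{furedi} gives $N\le(r-1+\frac1r)(n-1)$. On the other hand, $N\ge(r-\frac12)(n-2)+\frac32$, and hence
\[
N-\left(r-1+\frac1r\right)(n-1)\ge(r-2)\left(\frac{n-1}{2r}-1\right)>0 .
\]
This proves the upper bound.

Let $h=\lfloor n/2\rfloor-1$. Take disjoint sets $U_i$ of size $h$ for $i\in\mathbb Z_{2r-1}$. Give color $i$ to the edges inside $U_i$ and to the edges between $U_i$ and $U_{i+1}\cup\cdots\cup U_{i+r-1}$. This is a local $r$-coloring of $K_{(2r-1)h}$. Every edge of color $i$ meets $U_i$, so a monochromatic path has at most $2h+1<n$ vertices. This proves the lower bound.

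Now let $n=2h+2$. Take disjoint sets $U_1,\ldots,U_{2r-3}$ of size $h$ and $U_{2r-2}$ of size $2h+1$. Color each edge by the least $i$ such that it meets $U_i$. This coloring of $K_{N-1}$ has no monochromatic $P_n$. A vertex of $U_i$ meets $i$ colors, and the sum of these numbers is
\[
h\binom{2r-2}{2}+(2h+1)(2r-2)=r(N-1)-(h-r+2)\le r(N-1).
\]
So it is a mean $r$-coloring, and $R_r^{\rm mean}(P_n)=N$.\qed

\section{Paths in 2-edge-colored tripartite graphs (Theorem~\ref{tri})}\label{s-tri}

\subsection{Proof setup}

Color the edges of $K_{n,n,n}$, with parts $V_1,V_2,V_3$, red and blue. Let $P=x_1\cdots x_p$ be a longest monochromatic path, say red, and suppose that $p\le2n$. Clearly $p\ge2$. We will find a blue path on at least $p+1$ vertices.

Write $\alpha=x_1$, $\omega=x_p$ and $k=\lceil p/2\rceil\le n$. We may assume that $\alpha\in V_1$ and $\omega\in V_1\cup V_2$. Divide the inner vertices of $P$, omitting $x_2$ if $p$ is odd, into {\em pairs} of consecutive vertices. We write a pair as $(x,y)$, where $x$ precedes $y$ on $P$. There are $\lfloor p/2\rfloor-1$ pairs. Each misses exactly one part $V_j$, and is then called a {\em $j$-pair}.

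Let $m_j$ be the number of $j$-pairs, and let $e_j=|\{\alpha,\omega\}\cap V_j|$. Put $\theta_1=1$ if $p$ is odd, and $\theta_j=0$ in all other cases. Define
\[
a_j=m_j+1-e_j+\theta_j ,\qquad\mbox{so that}\qquad a_1+a_2+a_3=k.
\]
Let $b_j=|V(P)\cap V_j|\le k$. Counting the pairs that meet $V_j$ gives $a_j=k-b_j$, unless $p$ is odd and $x_1,x_2\notin V_j$. In that case $b_j\le k-1$ and $a_j=k-1-b_j$. So we can choose sets $W_j\subseteq V_j-V(P)$ with $|W_j|=a_j$. Let $W=W_1\cup W_2\cup W_3$.

\begin{claim}\label{facts}
Let $(x,y)$ and $(x',y')$ denote distinct pairs, and let $w,w'\in W$.
\begin{enumerate}
\item[(a)] Neither $w\alpha$ nor $w\omega$ is red, and at most one of $wx$ and $wy$ is red.
\item[(b)] If $wx$ and $w'y$ are red, then $w$ and $w'$ have no common red neighbor in $W$, and at most one of $wx'$ and $w'y'$ is red.
\item[(c)] If $wx$ is red, then $\alpha y$ is not red. If $wy$ is red, then $\omega x$ is not red.
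\item[(d)] If $wx$ and $wx'$ are red, then $yy'$ is not red.
\end{enumerate}
\end{claim}

\begin{proof}
Each failure gives a longer red path. This is clear for (a), which implies $w\ne w'$ in (b). By symmetry, let $(x,y)$ precede $(x',y')$. For (b), the paths are $\alpha\cdots x\,w\,u\,w'y\cdots\omega$, where $u$ is the common neighbor, and $\alpha\cdots x\,w\,x'\cdots y\,w'y'\cdots\omega$. For (c), they are $w\,x\cdots\alpha\,y\cdots\omega$ and $w\,y\cdots\omega\,x\cdots\alpha$. For (d), the path is $\alpha\cdots x\,w\,x'\cdots y\,y'\cdots\omega$.
\end{proof}

\subsection{Blue chains}

A {\em $j$-chain} is a blue path, possibly with one vertex, that begins and ends in $W_j$ and alternates between $W_j$ and vertices of $j$-pairs. Cover $W_j$ by as few disjoint $j$-chains as possible, using in total at most one vertex from each pair. Let $c_j$ be the number of chains, and call the unused pairs {\em spare}. Then
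\begin{equation}\label{spare}
\mbox{\em the number of spare $j$-pairs is } m_j-(a_j-c_j)=c_j-1+e_j-\theta_j\ge c_j-1 .
\end{equation}
It suffices to find a blue path that contains $\alpha$, $\omega$, all the chains, and a vertex of every spare pair. Indeed, such a path has at least $2+k+(\lfloor p/2\rfloor-1)=p+1$ vertices.

\begin{claim}\label{split}
We have $c_j\le2$. If $c_j=2$, then each spare $j$-pair has one vertex that is blue to all ends of the first chain and red to all ends of the second, while for its other vertex these colors are reversed.
\end{claim}

\begin{proof}
Let $c_j\ge2$. By~\eqref{spare}, there is a spare $j$-pair. By Claim~\ref{facts}(a), every end of a $j$-chain is blue to a vertex of any such pair. By the minimality of $c_j$, neither vertex of the pair is blue to ends of two different $j$-chains. Both statements follow.
\end{proof}

If $c_j=2$, we say that $W_j$ is {\em split} and call its chains $A_j$ and $B_j$. Otherwise, $C_j$ denotes its chain, or the empty path if $W_j=\emptyset$. We will join chains by the following rules.
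\begin{enumerate}
\item[(R1)] Each of $\alpha$ and $\omega$ is blue to all vertices of $W$ outside its own part.
\item[(R2)] Each vertex of $W_j$ has a blue neighbor in every $j$-pair.
\item[(R3)] If $W_j$ is split, then each vertex of $W-W_j$ is blue to all ends of $A_j$ or to all ends of $B_j$.
\item[(R4)] If $W_i$ and $W_j$ are split, $i\ne j$, and one end of each of their four chains is chosen, then these ends are covered by two disjoint blue edges.
\end{enumerate}
Rules (R1) and (R2) follow from Claim~\ref{facts}(a), and (R3) from Claims~\ref{facts}(b) and~\ref{split}. For (R4), note that by (R3) the blue subgraph of $K_{2,2}$ on the four ends has no isolated vertex.

Suppose that $W_j$ is split and has two spare pairs $(x,y)$ and $(x',y')$. By Claim~\ref{facts}(b), $x$ and $x'$ are red to the ends of different chains. In particular, there is no third spare $j$-pair. We may name the chains so that $y$ and $x'$ are blue to the ends of $A_j$, while $x$ and $y'$ are blue to the ends of $B_j$. Then Claim~\ref{facts}(c) gives the blue paths
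\[
U_1=A_1\,y\,\alpha\,y'B_1\quad\mbox{if $j=1$},\qquad\qquad U_2=A_2\,x'\omega\,x\,B_2\quad\mbox{if $j=2$ and $\omega\in V_2$}.
\]
The ends of $U_j$ are an end of $A_j$ and an end of $B_j$, so (R3) and (R4) apply to them.

\subsection{Completing the proof of Theorem~\ref{tri}}

We describe a blue path by listing its pieces in order. We may reverse a piece, and may exchange the names $A_j$ and $B_j$ unless they have been specified. A single junction between different sets $W_i$ and $W_j$ is supplied by (R3), and two junctions between the same two split sets are supplied by (R4). A symbol $*$ next to a $j$-chain stands for a vertex, supplied by (R2), of a spare $j$-pair not used elsewhere in the path. It is omitted if there is no such pair.

\medskip\noindent\textbf{Case 1:} $\omega\in V_2$. By~\eqref{spare}, the numbers of spare $1$-, $2$- and $3$-pairs are $c_1-\theta_1$, $c_2$ and $c_3-1$. In particular, $W_3\ne\emptyset$. The table gives the required path in all situations but one.

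\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
split sets & further condition & blue path\\ \hline
none & & ${*}\,C_2\,\alpha\,C_3\,\omega\,C_1\,{*}$\\
$W_2$ & & ${*}\,C_1\,U_2\,\alpha\,C_3$\\
$W_2,W_3$ & & ${*}\,C_1\,A_3\,U_2\,\alpha\,B_3\,{*}$\\
$W_3$ & no spare $1$-pair & ${*}\,C_2\,\alpha\,A_3\,C_1\,\omega\,B_3\,{*}$\\ \hline
$W_1$ & $p$ even & ${*}\,C_2\,U_1\,\omega\,C_3$\\
$W_1,W_3$ & $p$ even & ${*}\,C_2\,A_3\,U_1\,\omega\,B_3\,{*}$\\
$W_1,W_2$ & $p$ even & $U_1\,C_3\,U_2$\\
$W_1,W_2,W_3$ & $p$ even & ${*}\,A_3\,U_1\,B_3\,U_2$\\ \hline
$W_1$ & $p$ odd & ${*}\,C_2\,\alpha\,C_3\,A_1\,\omega\,B_1\,{*}$\\
$W_1,W_3$ & $p$ odd & ${*}\,C_2\,\alpha\,y\,A_1\,A_3\,\omega\,B_1\,B_3\,{*}$\\
$W_1,W_2$ & $p$ odd & ${*}\,A_1\,C_3\,\alpha\,U_2\,B_1$\\
$W_1,W_2,W_3$ & $p$ odd & ${*}\,A_1\,A_3\,\alpha\,U_2\,B_1\,B_3\,{*}$
\end{tabular}
\end{center}
In the row containing $y$, the spare $1$-pair is $(x,y)$, and $A_1$ is the chain whose ends are blue to $y$. The edge $\alpha y$ is blue by Claim~\ref{facts}(c).

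In the remaining situation, only $W_3$ is split, $c_1=1$, and there is one spare $1$-pair. Let $z_2\in V_2$ and $z_3\in V_3$ be its vertices, and let $u$ be an end of $C_1$. Suppose that some $z\in\{z_2,z_3\}$ is blue to $u$, and is also blue to $\alpha$, to $\omega$, or to an end of a $3$-chain, say $B_3$. Then we take, respectively,
\[
{*}\,C_2\,A_3\,\omega\,C_1\,z\,\alpha\,B_3\,{*},\qquad
{*}\,C_2\,\alpha\,A_3\,C_1\,z\,\omega\,B_3\,{*},\qquad
{*}\,C_2\,\alpha\,A_3\,\omega\,C_1\,z\,B_3\,{*}.
\]

So assume that there is no such $z$. Then $z_2$ has a red neighbor in $W$, and by Claim~\ref{facts}(c), $z_3$ is blue to $\alpha$ or to $\omega$. Hence $z_3u$ is red, and so $z_2u$ is blue. Therefore $z_2$ is red to $\alpha$ and to all ends of $A_3$ and $B_3$. Since $z_3u$ and $z_2\alpha$ are red, Claim~\ref{facts}(c) shows that $z_2$ precedes $z_3$ on $P$, and then that $z_3\alpha$ is blue.

Let $(x,y)$ be the spare $3$-pair, and let $A_3$ be the chain whose ends are red to $x$ and blue to $y$. The vertices $x$ and $z_2$ have a common red neighbor in $W$, and $y\notin V_3$. So $yz_3$ is blue by Claim~\ref{facts}(d). Thus $Q=A_3\,y\,z_3\,\alpha\,B_3$ is a blue path, and we take ${*}\,C_2\,Q\,\omega\,C_1$.

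\medskip\noindent\textbf{Case 2:} $\omega\in V_1$. Now the numbers of spare $1$-, $2$- and $3$-pairs are $c_1+1-\theta_1$, $c_2-1$ and $c_3-1$. By the symmetry between $V_2$ and $V_3$, we may assume that $(c_2,c_3)$ is $(1,1)$, $(1,2)$ or $(2,2)$.

\medskip\noindent\textbf{Case 2.1:} $W_1$ is split. Then there are exactly two spare $1$-pairs $(x,y)$ and $(x',y')$, and $U_1$ is defined. The vertices $x$ and $x'$ are not on $U_1$, and both are blue to $\omega$ by Claim~\ref{facts}(c). Each end of $U_1$ is blue to one of them; let $\hat x$ stand for the appropriate one. For the three values of $(c_2,c_3)$ we take, respectively,
\[
C_2\,U_1\,\hat x\,\omega\,C_3,\qquad
C_2\,A_3\,U_1\,\hat x\,\omega\,B_3\,{*},\qquad
{*}\,A_2\,A_3\,U_1\,\hat x\,\omega\,B_2\,B_3\,{*}.
\]

\medskip\noindent\textbf{Case 2.2:} $W_1$ is not split. Each path in the next table contains $\alpha$, $\omega$, all $2$-chains and $3$-chains, and a vertex of every spare $2$-pair and $3$-pair.

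\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l}
$(c_2,c_3)$ & starting at $\alpha$ & starting at $\omega$ & starting in $W_2$\\ \hline
$(1,1)$ & $\alpha\,C_2\,\omega\,C_3$ & $\omega\,C_2\,\alpha\,C_3$ & $C_2\,\alpha\,C_3\,\omega$\\
$(1,2)$ & $\alpha\,C_2\,A_3\,\omega\,B_3\,{*}$ & $\omega\,C_2\,A_3\,\alpha\,B_3\,{*}$ & $C_2\,\alpha\,A_3\,\omega\,B_3\,{*}$\\
$(2,2)$ & $\alpha\,v\,A_3\,A_2\,\omega\,B_3\,B_2\,{*}$ & $\omega\,A_2\,A_3\,v\,\alpha\,B_3\,B_2\,{*}$ & $A_2\,A_3\,v\,\alpha\,B_3\,\omega\,B_2\,{*}$
\end{tabular}
\end{center}
In the last row, $v$ is the vertex of the spare $3$-pair that lies in $V_2$, and $A_3$ is the chain whose ends are blue to $v$. By Claim~\ref{facts}(c), $v$ is blue to $\alpha$ or to $\omega$. The row is written for the first possibility; for the second, exchange $\alpha$ and $\omega$ throughout the row.

If there is no spare $1$-pair, then $c_1=0$ and any path from the relevant row works. Otherwise fix a spare $1$-pair, and let $u$ be an end of $C_1$ if $C_1$ is nonempty. We claim that the pair has a vertex $z$ that is blue to $u$ (if $u$ exists) and is also blue to $\alpha$, to $\omega$, or to all of $W_2$.

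If one vertex of the pair is red to $u$, then the other works by Claim~\ref{facts}(a) and (c). So assume that neither is red to $u$. If one of them has a red neighbor in $W$, then the other works by Claim~\ref{facts}(c). If neither has, then the one in $V_3$ is blue to all of $W_2$.

We now start with ${*}\,C_1\,z$ and continue with the appropriate path from the table.

\medskip
In all cases we have found a blue path longer than $P$. This contradiction proves Theorem~\ref{tri}.\qed

\end{document}
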